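\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\med}{\operatorname{median}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sel}{\mathsf S}
\newcommand{\Diag}{\mathsf D}
\newcommand{\Est}{\mathsf T}

\title{Two Passes Suffice for Near-Optimal Spectral Sparsification\\ of Weighted Graphs in Turnstile Streams}
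\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier of an unweighted graph can be computed from a
linear sketch in one pass and near-linear space (Kapralov et al.,
FOCS'14). Weighted graphs in general turnstile streams are harder. The
one-pass algorithm of Chen, Khanna, and Li (FOCS'22) uses
$\tO(n^{6/5}/\eps^4)$ space, and Chen, Chen, and Yang (2026) recently
proved that linear sketches cannot avoid a polynomial overhead.

We show that a second pass removes this overhead. Our algorithm computes
a $(1\pm\eps)$-spectral sparsifier of a weighted graph in two passes
over a general turnstile stream, with $\tO(n/\eps^2)$ bits of space,
$\tO(1)$ time per update, and $\tO(n/\eps^2)$ additional time. The three
bounds are tight up to polylogarithmic factors, and the number of passes
is the least possible for linear sketches of this size. The algorithm
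extends to weighted hypergraphs of rank $r$ with $\tO(nr^2/\eps^2)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $(1\pm\eps)$-spectral sparsifier of a weighted graph $G=(V,E,w)$ on
$n$ vertices is a reweighted subgraph $H$ whose Laplacian satisfies
$(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. The notion is due to
Spielman and Teng~\cite{ST11}. Sampling edges by effective resistance
gives sparsifiers with $O(n\log n/\eps^2)$ edges~\cite{SS11}, and
$O(n/\eps^2)$ edges always suffice~\cite{BSS12}. Besides all cuts, such
a subgraph preserves effective resistances and Laplacian eigenvalues,
and it serves as a preconditioner for linear systems in $L_G$.

When the graph arrives as a stream with deletions, the main tool is
linear sketching. Ahn, Guha, and McGregor~\cite{AGM12} used it to
compute cut sparsifiers, and Kapralov et al.~\cite{KLM17,KMM20} obtained
spectral sparsifiers in one pass and $\tO(n/\eps^2)$ space. These
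algorithms reduce weighted graphs to unweighted ones by sorting edges
into weight classes as they arrive. This is possible when each edge is
inserted and deleted with its full weight. In a \emph{general turnstile
stream}, a weight is the sum of arbitrary positive and negative
increments, so the class of an edge is unknown when its updates are
processed.

Chen, Khanna, and Li~\cite{CKL22} began the study of sparsification in
this model. They gave one-pass sketches of size $\tO(n/\eps^3)$ for cut
sparsifiers and $\tO(n^{6/5}/\eps^4)$ for spectral sparsifiers. The two
problems have since been separated. Lin, Mirrokni, and
Woodruff~\cite{LMW26} reached the near-optimal bound $\tO(n/\eps^2)$ for
cuts. For spectral sparsifiers, Chen, Chen, and Yang~\cite{CCY26} showed
that a linear sketch needs polynomially more measurements, strengthening
an earlier lower bound for incidence sketches~\cite{CKL22}.

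Near-linear space therefore requires reading the stream more than once.
The usual way to use extra passes is iterative
refinement~\cite{LMP13,CLM15}, in which each round samples by the
current resistance estimates and then improves them. In near-linear
space, however, its analysis gains only a polylogarithmic factor per
round, so the number of rounds grows with $n$. To our knowledge, no
near-linear bound was known for any constant number of passes. We ask:
\begin{quote}
\emph{How many passes over a general turnstile stream are needed to
compute a spectral sparsifier of a weighted graph in $\tO(n/\eps^2)$
space?}
\end{quote}

\subsection{Our results}\label{sec:result}

The answer is two. In the following statements, the stream consists of
$M$ integer updates of magnitude at most $U$, and all final weights are
nonnegative. We assume throughout that $0<\eps<1$, $0<\delta<1/4$, and
$M,U,\eps^{-1},\delta^{-1}\le n^{O(1)}$.

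\begin{theorem}\label{thm:main}
There is a two-pass algorithm for general turnstile streams that, with
probability at least $1-\delta$, returns a positive reweighting $H$ of
$\tO(n/\eps^2)$ edges of $G$ with
\[
 (1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G.
\]
It keeps a linear sketch in each pass, and it uses $\tO(n/\eps^2)$ bits
of space, $\tO(1)$ worst-case time per update, and $\tO(n/\eps^2)$
additional time.
\end{theorem}

For $\eps>1/\sqrt n$, any memory state from which all cuts can be
approximated has $\Omega(n/\eps^2)$ bits, and a sparsifier may need
$\Omega(n/\eps^2)$ edges~\cite{ACK16}. Neither bound depends on the
number of passes, so the space and time in Theorem~\ref{thm:main} are
tight up to polylogarithmic factors. By~\cite{CCY26}, the number of
passes cannot be reduced for algorithms based on linear sketches.
Table~\ref{tab:comparison} lists the earlier bounds.

\begin{table}[ht]
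\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Input model & Sparsifier & Passes & Space\\
\midrule
\cite{KW14} & weight classes & spectral & 2 & $n^{1+o(1)}\operatorname{poly}(1/\eps)$\\
\cite{KLM17,KMM20} & weight classes & spectral & 1 & $\tO(n/\eps^2)$\\
\cite{LMW26} & general turnstile & cut & 1 & $\tO(n/\eps^2)$\\
\cite{CKL22} & general turnstile & spectral & 1 & $\tO(n^{6/5}/\eps^4)$\\
This work & general turnstile & spectral & 2 & $\tO(n/\eps^2)$\\
\midrule
Lower bound~\cite{CCY26} & general turnstile & spectral & 1 & $n^{1+\Omega(1)}$\\
Lower bound~\cite{ACK16} & any & cut & any & $\Omega(n/\eps^2)$\\
\bottomrule
\end{tabular}
\caption{Sparsification of weighted graphs in streams with deletions.
The bound of~\cite{CCY26} counts linear measurements. The bound
of~\cite{ACK16} holds for $\eps>1/\sqrt n$.}
\label{tab:comparison}
\end{table}

\paragraph{What one pass can learn.}
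Although one pass in near-linear space cannot produce a sparsifier, it
can produce the probabilities with which to sample one. Write $R_e$ for
the effective resistance of an edge $e$.

\begin{theorem}[Resistance overestimates]\label{thm:over}
There is a one-pass linear sketch with $\tO(n)$ bits and $\tO(1)$ update
time from which one can build, in $\tO(n)$ time, a data structure that
returns a number $\rho_e>0$ for any vertex pair $e$ in $\tO(1)$ time.
With probability at least $1-\delta$,
\[
 \rho_e\ge R_e\quad\text{for every }e\in E,\qquad
 \sum_{e\in E}\min\{1,w_e\rho_e\}=\tO(n).
\]
\end{theorem}

\paragraph{Hypergraphs.}
In a hypergraph of rank $r$, each hyperedge has at most $r$ vertices,
and a spectral sparsifier must preserve the energy
$\sum_ew_e\max_{u,v\in e}(x_u-x_v)^2$ of every
$x\in\mathbb R^V$~\cite{SY19}. We are not aware of an earlier algorithm
that sparsifies weighted hypergraphs in this model with a constant
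number of passes and near-linear space, even for rank three.

\begin{theorem}\label{thm:hyper}
With probability at least $1-\delta$, a $(1\pm\eps)$-spectral sparsifier
of a weighted hypergraph of rank $r$ can be computed in polynomial time
from a general turnstile stream, either in two passes with
$\tO(nr^2/\eps^2)$ bits or in three passes with $\tO(nr/\eps^2)$ bits.
\end{theorem}

The two-pass bound is near-optimal for polylogarithmic rank. For
$r\le n/4$, any algorithm needs $\Omega(nr)$ bits, because $n/2$
hyperedges that each own a private vertex must all be output. We do not
know whether two passes can achieve linear dependence on $r$.

\paragraph{Presentation.}
Section~\ref{sec:algorithm} describes the algorithm for graphs, and
Sections~\ref{sec:local}--\ref{sec:forms} analyze it with fully
independent random bits. Section~\ref{sec:seeds} replaces these bits by
short seeds and proves Theorems~\ref{thm:main} and~\ref{thm:over}.
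Section~\ref{sec:hyper} treats hypergraphs.

\subsection{Technical overview}\label{sec:overview}

\paragraph{Why cut information is not enough.}
The sketch of~\cite{LMW26} finds, for each edge $e$, a light cut that
contains it, and samples $e$ with probability proportional to its share
of the weight of that cut. Spectral sparsification needs probability
proportional to $w_eR_e$, which can be far larger. The hard instance
of~\cite{CKL22} is a long cycle of dense blocks with heavy edges,
together with one light chord. The chord is negligible in every cut, yet
$w_eR_e=\Omega(1)$, and the heavy edges hide it from a one-pass sketch.

\paragraph{Query sets in place of query cuts.}
A second pass can sketch any sets of vertex pairs that are known by the
end of the first. We aim for $\tO(n)$ \emph{query sets} such that every
edge $e$ lies in a set of total weight $O(1/R_e)$. The share of $e$ in
that set is then $\Omega(w_eR_e)$. Given the estimates $\rho_e$ of
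Theorem~\ref{thm:over}, we obtain such sets by hashing the pairs with
the same value of $\rho_e$ into $\tO(n)$ buckets. The truncation at one
in that theorem is essential. It allows the first pass to be arbitrarily
wrong about $\tO(n)$ edges, such as the chord, because hashing will
isolate them.

\paragraph{Short paths certify small resistance.}
Fix a scale $t$, and keep each edge with probability about
$\min\{1,w_e/t\}$. If the endpoints of $e$ are likely to be joined by a
short path in this random graph, then $R_e=\tO(1/t)$. This is the
robust-connectivity principle of Kapralov and Panigrahy~\cite{KP12}. We
therefore want a subgraph of the random graph that has short paths for
all but $\tO(n)$ of its edges.

Suppose that the random graph is $d$-regular. In near-linear space we
can recover a $1/d$ fraction of its edges. A sampling argument in the
style of Karger, Klein, and Tarjan~\cite{KKT95} shows that sampling at
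rate $q$ on $k$ vertices leaves $O(k/q)$ edges without a short path.
For $k=n$ and $q=1/d$, this says nothing. But a vertex of degree $d$ has
a neighbor among $\tO(n/d)$ random centers. After contracting every
vertex to such a center, we have $k=\tO(n/d)$, and the bound becomes
$\tO(n)$. The contraction occurs only in the analysis, so the edges to
the centers and the sampled edges can be collected in the same pass. At
scale $t$, an edge of very large weight counts only once toward a
degree, so heavy weights do not obstruct this recovery.

\paragraph{Rough unbiased weights suffice.}
The second pass must sample $\tO(1/\eps^2)$ edges from every query set
and reweight them. Reading each sampled weight to relative error $\eps$
would cost a further factor of $1/\eps$ in space, and running
$\tO(1/\eps^2)$ independent samplers per set would cost a factor of
$1/\eps^2$ in update time. We avoid both costs with the central idea
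of~\cite{LMW26}: a sampled weight may have constant relative error,
provided that the error is centered and comes from random signs that
played no part in selecting the edge. The estimation error is then no
worse than one more round of sampling.

We need this statement for all quadratic forms. Our sketched vectors are
nonnegative, so a bucket can certify that one edge dominates it. Each
bucket is used to estimate at most one edge, and hence the sign that
decodes one edge never enters the noise of another. After conditioning
on the remaining signs, the whole estimation error is a single matrix
Rademacher series.

\subsection{Related work}\label{sec:related}

\paragraph{Sparsifiers from spanners.}
Kapralov and Woodruff~\cite{KW14} combined robust
connectivity~\cite{KP12} with a two-pass spanner construction to
sparsify dynamic streams in $n^{1+o(1)}$ space. This is the closest
multi-pass predecessor of our work. It handles weights by classes, and
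it obtains resistance estimates only after the second pass. Our
layer-by-layer analysis of sampling follows the resparsification
arguments of Koutis~\cite{Kou14} and Kyng et al.~\cite{KPPS17}.

\paragraph{Clustering and sampling.}
Contracting vertices of degree $d$ into $\tO(n/d)$ stars, and then
splitting or sampling the edges between stars, was used to build
spanners in a constant number of distributed rounds by Dory et
al.~\cite{DFKL21} and by Fischer, Horowitz, and Oshman~\cite{FHO22}.
Holm et al.~\cite{HKT19} proved a related bound for connectivity in
random $k$-out subgraphs, and Cohen et al.~\cite{CLM15} derived truncated
leverage-score overestimates from a uniform sample. Our first pass
combines these ideas into a single nonadaptive sketch of unknown weights.

\paragraph{Sketching tools.}
We identify heavy coordinates by the bit tests of Cormode and
Muthukrishnan~\cite{CM05}, and we sample by weight through random
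rescaling, as in precision sampling~\cite{AKO11}. The nested layers, the
separation of selection from estimation, and the order in which random
tapes are replaced all come from~\cite{LMW26}.

\paragraph{Hypergraph sparsification.}
Offline, spectral sparsifiers with $\tO(n/\eps^2)$ hyperedges exist for
every rank~\cite{Lee23,JLS23}. Our Lemma~\ref{lem:hyper} is a simple
version of the chaining arguments in those papers. Khanna, Putterman,
and Sudan~\cite{KPS24} and Khanna, Li, and Putterman~\cite{KLP25} gave
linear sketches for cut and spectral sparsifiers of unweighted
hypergraphs.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Stream model and notation.}
The stream is fixed in advance. It has one coordinate for each pair of
the $n\ge2$ vertices, and an update $(e,\Delta)$ adds the integer
$\Delta$ to coordinate $e$. Coordinates start at zero and may become
negative, but the final vector $w$ is nonnegative. The \emph{edges} are
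the pairs in $E=\{e:w_e>0\}$, and $w(A)=\sum_{e\in A}w_e$. The output is
computed from the memory left after the last pass. Time is measured on a
word RAM with $\Theta(\log n)$-bit words, and $\tO(\cdot)$ suppresses
powers of $\log n$.

For $e=uv$, let $b_e=\ind_u-\ind_v$. For any real vector $c$ on the
pairs, put
\[
 Q_c(x)=\sum_ec_e(b_e^\top x)^2.
\]
Thus $Q_w(x)=x^\top Lx$, where $L=L_G$. Inequalities between such
functions are meant to hold for every $x\in\mathbb R^V$.

\subsection{Effective resistances}

The effective resistance of an edge $e=uv$ is $R_e=b_e^\top L^+b_e$. It
satisfies
\begin{equation}\label{eq:dirichlet}
 1/R_e=\min\{Q_w(x):x_u-x_v=1\}.
\end{equation}
In particular, $1\le w_e\le1/R_e$ for every edge.

\subsection{Concentration inequalities}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $X$ is a sum of independent $[0,1]$-valued random variables and
$K\ge6\E X$, then $\Pp(X\ge K)\le2^{-K}$.
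\end{lemma}

\begin{lemma}[Matrix Rademacher series~\cite{Tro12}]\label{lem:tropp}
Let $M_1,M_2,\ldots$ be finitely many symmetric $n\times n$ matrices
with $\norm{\sum_iM_i^2}\le v$, and let $\sigma_i$ be independent uniform
signs. Then
$\Pp(\norm{\sum_i\sigma_iM_i}\ge s)\le2n\exp\{-s^2/(2v)\}$ for all $s>0$.
\end{lemma}

\subsection{Distance oracles and randomness}

\begin{theorem}[Thorup and Zwick~\cite{TZ05}]\label{thm:tz}
A graph with $n$ vertices, $m$ edges, and nonnegative edge lengths can
be preprocessed in $\tO(m+n)$ expected time into $\tO(n)$ words, from
which any distance can be estimated in $O(\log n)$ time. The estimate is
at least the distance and at most $2\lceil\log_2n\rceil$ times the
distance.
\end{theorem}

We also use the following locally computable version of the
Nisan--Zuckerman generator~\cite{NZ96}. A space-$S$ computation has $S$
bits of working memory, has read-only access to its input, and reads its
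random bits once, in order.

\begin{proposition}[Kapralov et al.~\cite{KMM20}]\label{prop:prg}
For all constants $q,c>0$, there is a generator with a seed of
$S\operatorname{polylog}S$ bits and $S^q$ output bits, each computable
in $\operatorname{polylog}S$ time, whose use in place of true randomness
raises the failure probability of any space-$S$ computation by at most
$S^{-c}$.
\end{proposition}

\section{The algorithm}\label{sec:algorithm}

\subsection{Parameters and tables}\label{sec:tables}

Let $\ell$ be the smallest power of two that is at least
$C\log_2(nMU/(\eps\delta))$, for a large absolute constant $C$. Set
\begin{equation}\label{eq:params}
 J=\lceil\log_2(MU)\rceil,\qquad \Lambda=70000\,n\ell^6,\qquad
 \eta=\frac{\eps}{2\ell},\qquad \beta=\lceil64\ell^3/\eps^2\rceil.
\end{equation}
Then $\ell=O(\log n)$, $\ell\ge J+1$, and
$\ell\ge6\lceil\log_2n\rceil+2$. Each union bound below covers at most
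$(nMU\ell/\eps)^{O(1)}$ events of probability at most $2^{-\ell}$, with
an exponent that does not depend on $C$. We choose $C$ so that such a
union has probability at most $\delta/(100n^2)$, and we use \emph{with
high probability} in this sense. Every coordinate has a distinct
$\ell$-bit identifier.

Both passes use the same linear sketch of a nonnegative vector $a$. A
\emph{table of capacity $K$} has $\ell$ rows. Each row uses its own
pairwise independent hash function to distribute the coordinates among
$B$ buckets, where $B$ is the smallest power of two at least $8\ell K$.
A bucket stores the sum $\Sel$ of its coordinates and, for each
$i\le\ell$, the sum $\Sel_i$ of those whose identifier has $i$th bit one.
The \emph{diagnostic} of the bucket is
\[
 \Diag=\sum_{i=1}^{\ell}\min\{\Sel_i,\Sel-\Sel_i\}.
\]
A threshold $\theta>0$ may be supplied after the pass. If
$\Sel\ge\theta$ and $\Diag\le\theta/4$, the bucket \emph{reports} the
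identifier whose $i$th bit is $\ind[\Sel_i>\Sel/2]$. A table has
$\tO(K)$ counters, is updated in $\tO(1)$ time, and is decoded in
$\tO(K)$ time.

\subsection{The first pass: witness graphs}\label{sec:pass1}

We run $m=32\ell+1$ independent copies of the following sketch. A copy
makes these random choices, all independently:
\begin{itemize}
\item two \emph{multipliers} $g_e,g'_e\in\{1,2,4,\ldots,2^J\}$ for every
pair $e$, each of which is at least $2^k$ with probability $2^{-k}$ for
$0\le k\le J$;
\item for each \emph{level} $j\in\{0,\ldots,\lfloor\log_2n\rfloor\}$, a
set $Z_j$ of \emph{centers} that contains each vertex with probability
$\min\{1,\ell2^{-j}\}$;
\item for each level $j$, a set $F_j$ that contains each pair with
probability $2^{-j}$.
\end{itemize}
For every vertex $u$ and level $j$, it keeps tables of capacity
$24\ell^2$ for two vectors indexed by the pairs at $u$:
\begin{equation}\label{eq:vectors}
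 s^{u,j}_{uv}=g'_{uv}\,w_{uv}\,\ind[v\in Z_j],\qquad
 a^{u,j}_{uv}=g_{uv}\,w_{uv}\,\ind[uv\in F_j].
\end{equation}
Both are linear in $w$. After the pass, we decode every table at every
\emph{scale} $t\in\{1,2,4,\ldots,2^J\}$, using $t$ as the threshold. Let
$\gamma_e$ be the largest scale at which $e$ is reported, or zero if
there is none. The \emph{witness graph} of the copy consists of the
reported pairs, with lengths $1/\gamma_e$. It always has $\tO(n)$ edges.
We write $\dist(e)\in(0,\infty]$ for the distance between the endpoints
of $e$ in this graph.

\subsection{Between the passes: query sets}\label{sec:between}

Apply Theorem~\ref{thm:tz} to each witness graph, and let
$\widehat d_i(e)$ be the distance estimate in copy $i$. Define
\begin{equation}\label{eq:rho}
 \rho_e=\min\bigl\{1,\ 30\ell\cdot\med_{i\le m}\widehat d_i(e)\bigr\},
 \quad\text{rounded up to a power of two.}
\end{equation}
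All lengths are at least $2^{-J}$, so $\rho_e\in\{2^{-J},\ldots,1/2,1\}$.

Let $B_0$ be the smallest power of two at least $2\Lambda$. Draw $\ell$
independent hash functions $\phi_1,\ldots,\phi_\ell$ from a pairwise
independent family that maps pairs to $\{1,\ldots,B_0\}$. The
\emph{query sets} are
\[
 A(i,\rho,b)=\{e:\ \rho_e=\rho,\ \phi_i(e)=b\}.
\]
There are $\ell(J+1)B_0=\tO(n)$ of them. We never list their elements.
Given a pair, we can name the $\ell$ query sets that contain it in
$\tO(1)$ time.

\subsection{The second pass: select and estimate}\label{sec:pass2}

Draw independent fair bits $\xi_{e,1},\ldots,\xi_{e,\ell}$ for each pair,
and put $I_{e,k}=\xi_{e,1}\cdots\xi_{e,k}$, with $I_{e,0}=1$. The pair
\emph{survives to layer $k$} if $I_{e,k}=1$. For each query set $A$, we
keep the total $w(A)$ exactly. For each layer $0\le k<\ell$, we also
keep a table of capacity $6\beta$ for the vector $(w_eI_{e,k})_{e\in A}$.

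Let $\pi$ denote a triple consisting of a query set, a layer $k$, and a
row of the corresponding table. Each bucket of this row has one more
counter,
\[
 \Est=\sum_{f\text{ in the bucket}}\sigma_f^\pi\,w_fI_{f,k},
\]
where the \emph{evaluation signs} $\sigma_f^\pi\in\{-1,1\}$ are uniform
and independent over all $f$ and $\pi$.

\paragraph{Select the edges.}
After the pass, decode the table of each set $A$ with $w(A)>0$ and each
layer $k$ at the threshold
\[
 \theta_{A,k}=2^{-k}w(A)/\beta.
\]
Every reported pair $e$ is \emph{selected}. Its layer $j_e$ is the first
layer at which it is reported. Among the buckets that report $e$ at that
layer, choose one whose query set has the least total weight, breaking
ties in a fixed order. Call it the \emph{bucket of $e$}, and let $\pi_e$
be its triple. These choices do not involve the evaluation signs.

\paragraph{Estimate the weights.}
Let $\Est_e$ be the signed counter in the bucket of $e$. The output $H$
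gives each selected pair the weight
\begin{equation}\label{eq:output}
 2^{j_e}\widehat w_e,\qquad\text{where }\widehat w_e=\sigma_e^{\pi_e}\Est_e.
\end{equation}

\section{Local sketch guarantees}\label{sec:local}

The first pass decodes many tables that hold far more than their
capacity. It is therefore important that a report is always correct, and
that only the guarantee of being reported depends on the capacity. The
\emph{load} of a nonnegative vector $a$ at threshold $\theta$ is
$\sum_e\min\{1,a_e/\theta\}$.

\begin{lemma}[Reports]\label{lem:table}
Consider a table of capacity $K$ for a nonnegative vector $a$, decoded
at threshold $\theta$.
\begin{enumerate}
\item If a bucket reports $e$, then $e$ belongs to that bucket,
$a_e\ge3\theta/4$, and the other coordinates in the bucket sum to at most
$\theta/4$.
\item Fix $a$ and $\theta$ with load at most $K$. Each $e$ with
$a_e\ge\theta$ is reported except with probability $2^{-\ell}$ over the
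hash functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a bucket reports $e$. The coordinates in the bucket that
disagree with $e$ in bit $i$ sum to $\min\{\Sel_i,\Sel-\Sel_i\}$. Every
coordinate other than $e$ disagrees in some bit, so these coordinates
sum to at most $\Diag\le\theta/4$. The rest of $\Sel\ge\theta$ must come
from $e$. This proves the first part.

For the second, fix a row, and let $X$ be the sum of
$\min\{1,a_f/\theta\}$ over all $f\ne e$ that share a bucket with $e$.
Then $\E X\le K/B\le1/(8\ell)$, so $X\le1/(4\ell)$ with probability at
least $1/2$. In that case no term of $X$ is truncated, and the other
coordinates in the bucket sum to at most $\theta/(4\ell)$. Hence $e$
holds the majority in every bit and $\Diag\le\theta/4$, so the bucket
reports $e$. The $\ell$ rows are independent.
\end{proof}

We now apply this to the second pass, for fixed query sets. For an edge
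$e$, let $\kappa_e$ be the least total weight of a query set containing
it. For a selected pair $e$, let $\nu_e$ be the total weight of the other
survivors in its bucket. By the first part of Lemma~\ref{lem:table},
every selected pair is an edge and satisfies
\begin{equation}\label{eq:always}
 I_{e,j_e}=1,\qquad|\widehat w_e-w_e|\le\nu_e\le w_e/3.
\end{equation}
In particular, all output weights are positive. Call layer $k$
\emph{complete} if, for every query set $A$ of positive weight, its table
at layer $k$ reports every $e\in A$ with $w_eI_{e,k}\ge\theta_{A,k}$.

\begin{lemma}[Complete layers]\label{lem:complete}
With high probability, all layers $k<\ell$ are complete and no edge
survives to layer $\ell$. If layer $k$ is complete, then:
\begin{enumerate}
\item every edge that survives to layer $k$ and is not reported there
has $2^kw_e<\kappa_e/\beta$;
\item every selected edge with $j_e=k$ has
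$2^k\nu_e\le\kappa_e/(3\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The load of the table of $A$ at layer $k$ is a sum of independent
$[0,1]$-valued variables with mean at most
$2^{-k}w(A)/\theta_{A,k}=\beta$. By Lemma~\ref{lem:chernoff}, it exceeds
$6\beta$ with probability at most $2^{-\ell}$. Completeness follows from
Lemma~\ref{lem:table} and a union bound. An edge survives to layer $\ell$
with probability $2^{-\ell}$.

Let $A_e$ be a query set of weight $\kappa_e$ that contains $e$. The
first claim is completeness for $A_e$. For the second, let $A$ be the
query set of the bucket of $e$. If $w(A)>4\kappa_e/3$, then
$w_e\ge3\theta_{A,k}/4>\theta_{A_e,k}$, so the lighter set $A_e$ also
reports $e$ at layer $k$. This contradicts the choice of the bucket.
Hence $2^k\nu_e\le2^k\theta_{A,k}/4\le\kappa_e/(3\beta)$.
\end{proof}

\section{Resistance overestimates from one pass}\label{sec:over}

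We first study a single witness graph. Its distances are rarely much
smaller than resistances (Section~\ref{sec:sound}), and they are small
for most edges (Section~\ref{sec:far}). Section~\ref{sec:amplify}
combines the copies. The only properties of $w$ that we use are that its
entries are nonnegative integers and that they sum to at most $nMU$.

For a scale $t$, define $p_t(e)=\Pp(g_ew_e\ge t)$. If $e$ is an edge and
$k\ge0$ is least with $2^kw_e\ge t$, then $k\le J$ and $p_t(e)=2^{-k}$.
Thus, for every pair,
\begin{equation}\label{eq:p}
 p_t(e)\le\min\{1,w_e/t\}\le2p_t(e).
\end{equation}
Also $\E g_e=J/2+1\le\ell$, which gives
\begin{equation}\label{eq:meanload}
 \E\min\{1,g_ew_e/t\}\le\min\{1,\ell w_e/t\}\le2\ell\,p_t(e).
\end{equation}
The same statements hold for $g'_e$.

\subsection{Distances dominate resistances}\label{sec:sound}

\begin{lemma}\label{lem:sound}
For every edge $e$, we have $\dist(e)\ge R_e/(30\ell)$ with probability
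at least $9/10$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:table}, every pair $f$ satisfies
$\gamma_f\le\frac43(g_f+g'_f)w_f$ on every run, so
$\E\gamma_f\le3\ell w_f$. Let $x$ attain the minimum
in~\eqref{eq:dirichlet}. Then $\E Q_\gamma(x)\le3\ell/R_e$, and Markov's
inequality gives $Q_\gamma(x)\le30\ell/R_e$ with probability at least
$9/10$. If $\dist(e)$ is finite, let $P$ be a shortest path between the
endpoints of $e$. By Cauchy--Schwarz,
\[
 1\le\Bigl(\sum_{f\in P}|b_f^\top x|\Bigr)^2
 \le\Bigl(\sum_{f\in P}\frac1{\gamma_f}\Bigr)
    \Bigl(\sum_{f\in P}\gamma_f(b_f^\top x)^2\Bigr)
 \le\dist(e)\,Q_\gamma(x).\qedhere
\]
\end{proof}

\subsection{Few edges lack a short path}\label{sec:far}

The next lemma is the main step in the analysis of the first pass.

\begin{lemma}\label{lem:far}
For every scale $t$,
\[
 \E\sum_{e\in E}p_t(e)\,\ind[\dist(e)>\ell/t]\le7n\ell^2.
\]
\end{lemma}
\begin{proof}
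Put $d(u)=\sum_{v\ne u}p_t(uv)$, and assign to $u$ the level
$j(u)=\lfloor\log_2\max\{1,d(u)\}\rfloor$. These quantities are
deterministic, and the algorithm does not need to know them. We have
$d(u)<2^{j(u)+1}$, and $d(u)\ge2^{j(u)}$ whenever $j(u)\ge1$. Let $X$ be
the graph that contains, for each vertex $u$, every pair $uv$ with
$s^{u,j(u)}_{uv}\ge t$ or $a^{u,j(u)}_{uv}\ge t$.

\emph{Step 1: the graph $X$ is recovered.}
Fix $u$ and write $j=j(u)$. The load of $s^{u,j}$ at threshold $t$ is a
sum of independent $[0,1]$-valued variables. By~\eqref{eq:meanload}, its
mean is at most $\ell2^{-j}\cdot2\ell d(u)\le4\ell^2$. The load of
$a^{u,j}$ is also such a sum, with mean at most $4\ell$. The tables have
capacity $24\ell^2$. By Lemmas~\ref{lem:chernoff} and~\ref{lem:table},
with high probability every edge of $X$ is reported at scale $t$, and so
has length at most $1/t$. The failure of this event adds at most one to
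the expectation in the lemma. It remains to bound the expected
$p_t$-mass of the edges whose endpoints are more than $\ell$ hops apart
in $X$.

\emph{Step 2: vertices of high level have few centers.}
If $2^{j(u)}\le\ell$, then $Z_{j(u)}=V$, and we set $\ctr(u)=u$.
Otherwise, let $\ctr(u)$ be the first vertex $v$ with
$s^{u,j(u)}_{uv}\ge t$, or $u$ itself if there is none. The number of
such $v$ is a sum of independent indicators with mean
$\ell2^{-j(u)}d(u)\ge\ell$, so it is zero with probability at most
$e^{-\ell}$. In all cases, $u$ is equal or adjacent to $\ctr(u)$ in $X$.
The map $\ctr$ depends only on the multipliers $g'$ and the center sets.
For $P_j=\{\ctr(u):j(u)\ge j\}$, we get
\begin{equation}\label{eq:centers}
 \E|P_j|\le\sum_{i\ge j}\E|Z_i|+ne^{-\ell}\le3n\ell2^{-j}.
\end{equation}

\emph{Step 3: sampling between the centers.}
Fix a level $j$, and let $E_j$ consist of the edges $uv$ with
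$\min\{j(u),j(v)\}=j$. Call $e\in E_j$ \emph{sampled} if $e\in F_j$ and
$g_ew_e\ge t$. A sampled edge belongs to $X$, through its endpoint of
level $j$. Conditional on the map $\ctr$, the edges of $E_j$ are sampled
independently with probabilities $2^{-j}p_t(e)$.

Let $h=2\lceil\log_2n\rceil$. Scan $E_j$ in a fixed order while building
a graph $Y$ on $P_j$, initially empty. When $uv$ is reached, call it
\emph{far} if $\ctr(u)$ and $\ctr(v)$ are more than $h$ hops apart in the
current $Y$. If $uv$ is both far and sampled, add the edge
$\ctr(u)\ctr(v)$ to $Y$.

As in the greedy spanner construction~\cite{ADD93}, $Y$ has no cycle of
length at most $h+1$. It has no subgraph of minimum degree at least
three, since a ball of radius $h/2$ in such a subgraph would be a tree
with more than $2^{h/2}\ge n$ vertices. Deleting vertices of degree at
most two one at a time shows that $|E(Y)|\le2|P_j|$. Whether an edge is
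far is decided before we look at whether it is sampled. Therefore
\[
 \E\sum_{e\in E_j\text{ far}}2^{-j}p_t(e)=\E|E(Y)|\le2\,\E|P_j|.
\]
By~\eqref{eq:centers}, the far edges of $E_j$ have expected $p_t$-mass
at most $6n\ell$.

Each edge of $Y$ corresponds to a walk of at most three hops in $X$. The
endpoints of an edge that is not far are therefore within
$3h+2\le\ell$ hops in $X$. Summing over the at most $\ell$ levels, and
adding the contribution of Step~1, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mass}
$\E\sum_{e\in E}\min\{1,w_e\dist(e)\}\le29n\ell^4$.
\end{lemma}
\begin{proof}
The edges with $\dist(e)\le\ell/2^J$ contribute at most
$nMU\ell/2^J\le n\ell$. For any other edge, let $t$ be the smallest scale
with $\dist(e)>\ell/t$. If $t=1$, its term is at most $1=p_1(e)$. If
$t>1$, then $\dist(e)\le2\ell/t$, and~\eqref{eq:p} bounds its term by
$4\ell p_t(e)$. There are at most $\ell$ scales, so Lemma~\ref{lem:far}
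bounds the expected total by $n\ell+4\ell\cdot\ell\cdot7n\ell^2$.
\end{proof}

\subsection{From distances to query sets}\label{sec:amplify}

Call a copy \emph{economical} if
$\sum_{e\in E}\min\{1,w_e\dist(e)\}\le290n\ell^4$. We say that the first
pass \emph{succeeds} if at least $3m/4$ copies are economical and, for
every edge $e$, at least $3m/4$ copies have $\dist(e)\ge R_e/(30\ell)$.

\begin{lemma}\label{lem:rho}
The first pass succeeds with high probability. If it does, then
\begin{equation}\label{eq:over}
 \rho_e\ge R_e\quad(e\in E),\qquad
 \sum_{e\in E}\min\{1,w_e\rho_e\}\le\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:mass}, a copy violates any one of
the required conditions with probability at most $1/10$. By Hoeffding's
inequality, more than $m/4$ copies violate it with probability at most
$\exp\{-2m(0.15)^2\}\le2^{-\ell}$.

Assume success. The distance oracles never underestimate, so the median
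in~\eqref{eq:rho} is at least $R_e/(30\ell)$. Since $R_e\le1$, we get
$\rho_e\ge R_e$. Next, at least $m/2$ of the estimates
$\widehat d_i(e)$ are no smaller than their median, and at least $m/4$
of these come from economical copies. The oracles have stretch at most
$\ell$, so each such copy has $\rho_e\le60\ell^2\dist_i(e)$. Hence
\[
 \min\{1,w_e\rho_e\}\le\frac{240\ell^2}{m}
 \sum_{i\text{ economical}}\min\{1,w_e\dist_i(e)\}.
\]
The sum over $e$ is at most $240\cdot290\,n\ell^6\le\Lambda$.
\end{proof}

\begin{definition}[Accurate query sets]\label{def:accurate}
The query sets are \emph{accurate} if every edge $e$ lies in a query set
of total weight at most $2/R_e$, that is, if $\kappa_eR_e\le2$.
\end{definition}

\begin{lemma}\label{lem:sets}
If~\eqref{eq:over} holds, the query sets are accurate with high
probability.
\end{lemma}
\begin{proof}
Fix an edge $e$ and an index $i$, and let $A=A(i,\rho_e,\phi_i(e))$. The
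sum of $\min\{1,w_f\rho_f\}$ over $f\in A\setminus\{e\}$ has mean at most
$\Lambda/B_0\le1/2$, so it is less than one with probability at least
$1/2$. In that case no term is truncated. All $f\in A$ have
$\rho_f=\rho_e$, and therefore
\[
 w(A)<w_e+1/\rho_e\le2/R_e.
\]
This fails for all $\ell$ indices with probability at most $2^{-\ell}$.
\end{proof}

\section{Preserving all quadratic forms}\label{sec:forms}

Fix accurate query sets. All probabilities in this section are over the
randomness of the second pass. We write the error of $H$ as a sum of
$\ell$ sampling errors and one estimation error, and we bound each of
them by the same lemma.

\subsection{Randomly signed perturbations}

\begin{lemma}\label{lem:perturb}
Let $c$ be a fixed vector supported on $E$, with $|c_e|R_e\le2/\beta$
for every edge and $Q_{|c|}\le2Q_w$. Let $\sigma c$ be obtained by
multiplying the entries of $c$ by independent uniform signs. Then
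$|Q_{\sigma c}|\le\eta Q_w$ except with probability $2^{-\ell}$.
\end{lemma}
\begin{proof}
Put $y_e=(L^+)^{1/2}b_e$ and $M_e=c_ey_ey_e^\top$. Since
$\norm{y_e}_2^2=R_e$,
\[
 \sum_eM_e^2\preceq\frac2\beta\sum_e|c_e|\,y_ey_e^\top\preceq\frac4\beta I.
\]
By Lemma~\ref{lem:tropp} and~\eqref{eq:params},
$\norm{\sum_e\sigma_eM_e}\le\eta$ except with probability
$2ne^{-\eta^2\beta/8}\le2ne^{-2\ell}\le2^{-\ell}$. Each $b_e$ with
$e\in E$ lies in the image of $L$. Hence
$Q_{\sigma c}(x)=y^\top(\sum_e\sigma_eM_e)y$ for $y=L^{1/2}x$, and
$\norm y_2^2=Q_w(x)$.
\end{proof}

\subsection{Sampling: one layer at a time}\label{sec:sampling}

For $0\le k\le\ell$, define
\[
 z^{(k)}_e=\begin{cases}
 2^{j_e}w_e&\text{if $e$ is selected and $j_e<k$},\\
 2^kI_{e,k}w_e&\text{otherwise}.\end{cases}
\]
Then $z^{(0)}=w$. If no edge survives to layer $\ell$, then $z^{(\ell)}$
is the output that we would obtain by using exact weights
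in~\eqref{eq:output}.

\begin{lemma}\label{lem:sampling}
With high probability, $|Q_{z^{(\ell)}}-Q_w|\le(\eps/2)Q_w$.
\end{lemma}
\begin{proof}
Let $\mathcal A_k$ be the event $|Q_{z^{(k)}}-Q_w|\le k\eta Q_w$. The
event $\mathcal A_0$ always holds. Fix $k<\ell$, and condition on the
hash functions and the survival bits through layer $k$. They determine
$z^{(k)}$, all reports through layer $k$, and whether layer $k$ is
complete. Suppose that it is complete and that $\mathcal A_k$ holds.

Let $c_e=0$ if $e$ has been reported at some layer up to $k$, and let
$c_e=z^{(k)}_e$ otherwise. An edge with $j_e=k$ has $I_{e,k}=1$, so its
entry is the same in $z^{(k)}$ and $z^{(k+1)}$. Thus, for all $e$,
\[
 z^{(k+1)}_e-z^{(k)}_e=(2\xi_{e,k+1}-1)\,c_e.
\]
Lemma~\ref{lem:complete} and accuracy give
$c_eR_e\le\kappa_eR_e/\beta\le2/\beta$ for every edge. Moreover,
$Q_c\le Q_{z^{(k)}}\le2Q_w$. The bits $\xi_{e,k+1}$ are independent of
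everything on which we conditioned. By Lemma~\ref{lem:perturb},
$\mathcal A_{k+1}$ fails with conditional probability at most
$2^{-\ell}$.

If $\mathcal A_\ell$ fails, then some layer is incomplete or one of these
$\ell$ steps fails. A union bound and $\ell\eta=\eps/2$ finish the proof.
\end{proof}

\subsection{Weight estimation: conditioning on the other signs}
\label{sec:estimation}

\begin{proposition}[Correctness for accurate query sets]
\label{prop:correct}
If the query sets are accurate, then with high probability $H$ is a
$(1\pm\eps)$-spectral sparsifier of $G$.
\end{proposition}
\begin{proof}
Fix hash functions and survival bits for which the conclusions of
Lemmas~\ref{lem:complete} and~\ref{lem:sampling} hold. This fixes the
selected edges and their buckets, and leaves the evaluation signs
uniform and independent. For a selected edge,
\[
 2^{j_e}\widehat w_e-z^{(\ell)}_e=\sigma_e^{\pi_e}c_e,\qquad
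 c_e=2^{j_e}\sum_{\substack{f\ne e\\ f\text{ in the bucket of }e}}
       \sigma_f^{\pi_e}w_fI_{f,j_e}.
\]
For every other pair, both $H$ and $z^{(\ell)}$ have weight zero, and we
put $c_e=0$.

Call $\sigma_f^{\pi_f}$, for a selected edge $f$, a \emph{decoding sign}.
It can occur in $c_e$ only if $f\ne e$, $\pi_f=\pi_e$, and $f$ is hashed
to the bucket of $e$. That bucket would then be the bucket of $f$ as
well, which is impossible because a bucket reports at most one
identifier. So $c$ does not depend on any decoding sign.

Fix all signs other than the decoding signs. Now $c$ is fixed, and
$|c_e|\le2^{j_e}\nu_e$ for selected edges. Lemma~\ref{lem:complete} gives
$|c_e|R_e\le2/\beta$, and~\eqref{eq:always} gives
$Q_{|c|}\le Q_{z^{(\ell)}}\le2Q_w$. By Lemma~\ref{lem:perturb}, applied
to the decoding signs, the quadratic form of $H$ is within $\eta Q_w$ of
$Q_{z^{(\ell)}}$ except with probability $2^{-\ell}$. The total relative
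error is at most $\eps/2+\eta\le\eps$.
\end{proof}

\section{Implementation with short seeds}\label{sec:seeds}

\subsection{Replacing the random tapes}\label{sec:tapes}

We store the center sets and the hash functions explicitly. The other
random bits of the two sketches form three tapes: the first-pass tape,
which holds the multipliers and the sets $F_j$; the survival tape; and
the evaluation tape. Each has $n^{O(1)}$ bits, arranged in one block per
identifier.

Fix the input and all randomness outside one tape. Suppose that success
is determined by a list of counters, each of which is a sum over
identifiers of a term that depends only on the block of that identifier.
Suppose also that the counters and one block fit in $S\ge n$ bits. A
space-$O(S)$ computation can then read the blocks in order, accumulate
the counters, and look up whether they mean success in a table that we
give it as read-only input. By Proposition~\ref{prop:prg}, we may
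generate the tape from a seed of $\tO(S)$ bits, at a cost of
$\delta/100$ in failure probability. We use this observation three times.

\paragraph{The first-pass tape.}
The counters of the first pass determine all witness graphs, and hence
whether the first pass succeeds. Here $S=\tO(n)$.

\paragraph{The evaluation tape.}
Fix the query sets, the hash functions, and a truly random survival
tape. The selected edges and their triples are then fixed, and there is
at most one selected edge per bucket. The output is determined by the
signed counters and the decoding signs. We treat each decoding sign as
one more counter, which gives $S=\tO(n/\eps^2)$.

\paragraph{The survival tape.}
Now fix the seed of the evaluation tape. The decoder never reads a
survival bit, so the counters of the second pass determine the output.
Again $S=\tO(n/\eps^2)$.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:over}}

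\paragraph{Space.}
Every counter is an integer of magnitude $n^{O(1)}$. Thresholds and
distances are rationals with $O(\log n)$-bit numerators and denominators.
The first pass has $\tO(n)$ tables of polylogarithmic capacity. These
tables, the center sets, the seed, and the distance oracles take
$\tO(n)$ bits. The second pass has $\tO(n)$ tables of capacity $6\beta$,
which take $\tO(n/\eps^2)$ bits together with the seeds.

\paragraph{Update time.}
In the first pass, an update changes $\tO(1)$ tables at its two
endpoints. In the second, we compute $\rho_e$ with $m$ distance queries,
find the $\ell$ query sets of $e$, and change at most $\ell$ tables for
each. Every random bit that we need is computed in polylogarithmic time.

\paragraph{Additional time.}
Initializing and decoding the tables takes time nearly linear in their
size. We restart the construction of a distance oracle whenever it
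exceeds twice its expected time bound, and we abort after $\ell$
attempts, which happens with probability at most $2^{-\ell}$. Thus the
data structure for $\rho$ is built in $\tO(n)$ time. After the second
pass, we sort the $\tO(n/\eps^2)$ reports by identifier, layer, and
weight of the query set. A scan of the sorted list produces $H$.

\paragraph{Correctness.}
Lemma~\ref{lem:rho} gives the guarantee of Theorem~\ref{thm:over}. Given
this guarantee, Lemma~\ref{lem:sets} and Proposition~\ref{prop:correct}
show that $H$ is a $(1\pm\eps)$-spectral sparsifier.
By~\eqref{eq:always}, it is a positive reweighting of edges of $G$. The
failure probabilities of these statements, of the oracle constructions,
and of the three tape replacements sum to less than $\delta$.\qed

\section{Extension to hypergraphs}\label{sec:hyper}

The coordinates are now the subsets of $V$ of size between two and $r$,
and at most $M$ of them occur in the stream. Put
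\[
 N_e(x)=\max_{u,v\in e}|x_u-x_v|,\qquad Q_c(x)=\sum_ec_eN_e(x)^2.
\]
We obtain $\ell$-bit identifiers by applying a pairwise independent hash
function to the $O(r\log n)$-bit descriptions of the hyperedges. With
high probability, the hyperedges in the stream receive distinct
identifiers. We fix a hash function with this property.

\subsection{Query sets from the star expansion}

The \emph{star} of a hyperedge consists of the pairs that join its
smallest vertex to its other vertices. Let $W_f$ be the total weight of
the hyperedges whose star contains the pair $f$. The vector $W$ is
linear in $w$, and its entries sum to at most $nMU$. In this section,
$L$ and $R_f$ denote the Laplacian and the resistances of the graph $W$.
Then
\begin{equation}\label{eq:star}
 x^\top Lx\le r\,Q_w(x),\qquad
 N_e(x)\le2\max_{f\in\operatorname{star}(e)}|b_f^\top x|.
\end{equation}
For a hyperedge of positive weight, define
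$R_e=\max_{f\in\operatorname{star}(e)}R_f$.

Run the first pass on $W$, and form the query sets of
Section~\ref{sec:between}. Replace each set $A$ by the set $A^*$ of
hyperedges whose star meets $A$. A hyperedge lies in at most $r\ell$ of
these sets, and they can be found from its description. Since
$w(A^*)\le W(A)$, accuracy of the original sets for $W$ implies that
every hyperedge $e$ of positive weight lies in a set $A^*$ with
$w(A^*)\le2/R_e$. The new sets therefore satisfy
Definition~\ref{def:accurate}.

\subsection{Perturbations of the hypergraph energy}

\begin{lemma}\label{lem:hyper}
Lemma~\ref{lem:perturb} holds for hypergraphs if
$\beta=\lceil C'r\ell^5/\eps^2\rceil$ for a large absolute constant $C'$.
\end{lemma}

The proof uses two standard facts about covering numbers $\mathcal N$.
The first is Dudley's inequality~\cite[Theorem~8.1.6]{Ver18}. If the
increments of a process $(X_x)_{x\in T}$ have subgaussian norm
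$O(d(x,y))$, then with probability at least $1-2e^{-u^2}$,
\[
 \sup_{x,y\in T}|X_x-X_y|
 =O\Bigl(\int_0^\infty\sqrt{\log\mathcal N(T,d,s)}\,ds
          +u\operatorname{diam}(T)\Bigr).
\]
The second is the dual Sudakov inequality~\cite[Section~3.3]{LT91}. For
any norm $\norm\cdot_*$, the Euclidean unit ball $B_2$ satisfies
$\sqrt{\log\mathcal N(B_2,\norm\cdot_*,s)}=O(\E\norm g_*/s)$, where $g$
is a standard Gaussian vector.

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
Adding a vector from the kernel of $L$ changes no $N_e(x)$ with $w_e>0$.
By homogeneity and~\eqref{eq:star}, it is enough to bound
$|Q_{\sigma c}(x)|$ by $\eta$ on
$T=\{x\in\operatorname{im}L:Q_w(x)\le1\}$. On $\operatorname{im}L$,
define the norm
\[
 \norm x_*=\max_{f:\,W_f>0}|b_f^\top x|/\sqrt{R_f}.
\]
By~\eqref{eq:star},
$|c_e|N_e(x)^2\le4|c_e|R_e\norm x_*^2\le8\norm x_*^2/\beta$. Each $N_e$
is a seminorm, so for $x,y\in T$,
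\[
 \sum_ec_e^2\bigl(N_e(x)^2-N_e(y)^2\bigr)^2
 \le\frac{8\norm{x-y}_*^2}{\beta}\sum_e|c_e|\bigl(N_e(x)+N_e(y)\bigr)^2
 \le\frac{64\norm{x-y}_*^2}{\beta}.
\]
The last step uses $Q_{|c|}\le2Q_w$. Hence the increments of
$Q_{\sigma c}(x)$ have subgaussian norm $O(\norm{x-y}_*/\sqrt\beta)$.

In the coordinates $L^{1/2}x$, the set $T$ lies in $\sqrt r\,B_2$, and
$\norm\cdot_*$ is the largest absolute value of at most $n^2$ unit linear
functionals. For $0<s\le1$, dual Sudakov bounds
$\log\mathcal N(B_2,\norm\cdot_*,s)$ by $O(s^{-2}\log n)$, and a volume
argument bounds it by $n\log(3/s)$. For $s\ge1$ it is zero. Using the
volume bound below $s=1/n$ and dual Sudakov above it, the entropy
integral of $B_2$ is $O(\log^{3/2}n)$. That of $T$ is therefore
$O(\sqrt r\log^{3/2}n)$, and $T$ has diameter at most $2\sqrt r$. Since
$0\in T$, Dudley's inequality with $u=\sqrt\ell$ gives
$\sup_T|Q_{\sigma c}|=O(\sqrt{r\ell^3/\beta})$ except with probability
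$2^{-\ell}$. This is at most $\eta$ for large $C'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

Run the second pass with the sets $A^*$ and the value of $\beta$ in
Lemma~\ref{lem:hyper}. Section~\ref{sec:local} does not refer to the
energy. Sections~\ref{sec:sampling} and~\ref{sec:estimation} use only
Lemma~\ref{lem:perturb} and the fact that $Q_c$ is linear and monotone
in $c$. The tapes are indexed by identifiers and still have $n^{O(1)}$
bits, so Section~\ref{sec:tapes} applies as well. With
$\tO(n\beta)=\tO(nr/\eps^2)$ bits, we thus obtain the identifiers and
weights of a $(1\pm\eps)$-spectral sparsifier. It remains to find the
hyperedges that carry these identifiers.

\paragraph{Two passes.}
Give every bucket one more counter for each of the $O(r\log n)$ bits of a
description, defined like the counters $\Sel_i$. By
Lemma~\ref{lem:table}, a reported hyperedge holds more than half of the
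weight in its bucket. Comparing each new counter with $\Sel/2$ therefore
reveals its description. The space grows to $\tO(nr^2/\eps^2)$.

\paragraph{Three passes.}
Alternatively, read the stream once more. When an update carries a
selected identifier for the first time, pass its hyperedge, with the
weight computed in the second pass, to an insertion-only sparsifier. For
the latter we use merge-and-reduce. Its reduction step is the algorithm
of~\cite{JLS23}, which with high probability sparsifies a rank-$r$
hypergraph with $k$ hyperedges to $O(n\eps_0^{-2}\log n\log r)$
hyperedges, at accuracy $\eps_0$, in $\tO(kr)$ time. There are
$O(\log n)$ levels. With $\eps_0=\eps/\ell$, they take $\tO(nr/\eps^2)$
bits and add relative error $O(\eps)$. Rescaling $\eps$ and $\delta$ by
constants completes the proof.\qed

\end{document}
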